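\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}

\title{Length averages that diverge for every Riemannian metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a codimension one $\mathcal C^\infty$ foliation of a closed $3$-manifold and a smooth function whose averages over large leafwise balls oscillate between its minimum and its maximum. This happens for every Riemannian metric and at every point outside four leaves, although all leaves have polynomial growth. Earlier examples used exponential growth and one particular metric. We also show that every closed orientable $3$-manifold has a foliation whose length averages diverge, whatever the metric, outside one Reeb component and two leaves. Finally, an oriented foliated circle bundle over a closed manifold of dimension at least three has a metric with divergence at every point if and only if its holonomy preserves no probability measure.
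\end{abstract}

\maketitle

\section{Introduction}

A leaf of a foliation has no time parameter, but it is exhausted by metric balls, and functions can be averaged over these. Let $\F$ be a foliation of a closed Riemannian manifold $M$. Write $B_r(x)$ for the closed ball of radius $r$ about $x$ in the leaf of $x$, and $|\cdot|$ for leafwise volume. Let $\mu_{x,r}$ be the normalized volume on $B_r(x)$, viewed as a measure on $M$. Following Nakano and Yokoyama \cite{NY}, the \emph{length average} of a continuous function $\varphi$ at $x$ is
\[
\lim_{r\to\infty}\mu_{x,r}(\varphi)=\lim_{r\to\infty}\frac1{|B_r(x)|}\int_{B_r(x)}\varphi .
\]
The lower and upper limits are denoted by $\underline\ell\varphi(x)$ and $\overline\ell\varphi(x)$.

Length averages exist everywhere for regular foliations of compact surfaces \cite{NY}. Asaoka, Nakano, Varandas and Yokoyama \cite[Theorem B]{ANVY} showed that this fails in dimension three. They built a codimension one $\mathcal C^\infty$ foliation, a metric and a continuous function with no length average on a non-empty open set. The relevant leaves are trees of pairs of pants, and the metric is tuned so that a whole generation of pants enters the ball almost at once.

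A related effect appears in earlier work of Matsumoto \cite{Mat}, who asked whether the equidistribution theorem of Bonatti and G\'omez-Mont \cite{BGM} holds for all foliations by hyperbolic surfaces. He computed the distribution of large discs in the weak stable foliation of a Sol manifold. His aim concerned harmonic measures, but his formula implies that, for the homogeneous metric, length averages fail to exist on every simply connected leaf.

Both examples rest on exponential growth and on a periodicity of the distance function, and neither argument survives a general perturbation of the metric. It does not help that all metrics on $M$ are bi-Lipschitz equivalent, because the existence of a length average can depend on the metric (Remark \ref{rmk:dep}). This leaves three questions.
\begin{itemize}
\item[$\diamond$] Can divergence on an open set be a property of a codimension one foliation alone, valid for all metrics? Does it require exponential growth?
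\item[$\diamond$] On which manifolds can this happen?
\item[$\diamond$] Which foliations have a metric with divergence at every point?
\end{itemize}
Theorem \ref{thm:A} answers the first question, with divergence off finitely many leaves and with polynomial growth. Theorem \ref{thm:B} and Corollary \ref{cor:high} answer the second for orientable $3$-manifolds and in all higher dimensions. Theorem \ref{thm:C} leads to a complete answer to the third for oriented circle bundles over bases of dimension at least three.

\section{Main results}

Throughout, foliations are regular, and foliations and metrics are of class $\mathcal C^\infty$.

\subsection{Irregular behavior for every metric}

\begin{main}\label{thm:A}
Let $M$ be the product of a closed orientable surface of genus two with a circle. There are a codimension one foliation of $M$ and a closed set $E$ made of four leaves, two of which, $L_0$ and $L_1$, are compact, such that the following holds for \emph{every} Riemannian metric on $M$.
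\begin{itemize}
\item[(1)] For every $x\in M$ we have $|B_r(x)|=O(r^3\log r)$ as $r\to\infty$.
\item[(2)] For every $x\notin E$, the normalized volumes of $L_0$ and of $L_1$ are both weak accumulation points of $\mu_{x,r}$ as $r\to\infty$.
\end{itemize}
In particular, if $\varphi:M\to[0,1]$ is smooth and equals $0$ on $L_0$ and $1$ on $L_1$, then $\underline\ell\varphi=0$ and $\overline\ell\varphi=1$ on $M\setminus E$, for every metric.
\end{main}

The set $M\setminus E$ is open, dense and of full measure. By (2), every continuous function with different means on $L_0$ and $L_1$ has no length average anywhere on it. Such functions form an open dense subset of $\mathcal C^0(M)$.

The phenomenon is not tied to one manifold.

\begin{main}\label{thm:B}
Every closed connected orientable $3$-manifold $M$ has a codimension one foliation with leaves of polynomial growth, and a smooth function $\varphi\ge0$, with the following property. There is a closed set $E$, made of one Reeb component and two leaves, such that for every Riemannian metric there is $c>0$ with $\underline\ell\varphi=0$ and $\overline\ell\varphi\ge c$ on $M\setminus E$.
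\end{main}

\begin{corollary}\label{cor:high}
In each of the following cases there are a foliation and a smooth $\varphi:M\to[0,1]$ such that $\underline\ell\varphi=0$ and $\overline\ell\varphi=1$ on the indicated set, for every metric.
\begin{itemize}
\item[(1)] Given $d\ge3$ and $1\le l\le d-2$: in codimension $l$, on an open set of full measure in some closed $d$-manifold.
\item[(2)] Given any closed connected manifold $M$ of dimension at least four with $\chi(M)=0$: in codimension one, on a non-empty open subset of $M$.
\end{itemize}
\end{corollary}

The condition $\chi(M)=0$ is necessary for $M$ to have a codimension one foliation at all. The next statement, assembled from known results, shows that the exceptional sets above cannot simply be dropped.

\begin{prop}\label{prop:exist}
Let $\F$ be a codimension one foliation of a closed connected Riemannian manifold.
\begin{itemize}
\item[(1)] In dimension three, all length averages exist at every point of a Reeb component.
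\item[(2)] If $\F$ is transversely orientable and has a non-zero holonomy invariant measure, then there is a leaf on which all length averages exist.
\end{itemize}
\end{prop}

Every codimension one foliation of $S^3$ has a Reeb component \cite{Nov}, so Theorem \ref{thm:B} cannot hold without one. A leaf of subexponential growth produces a holonomy invariant measure \cite{Pl}. Hence, in the transversely orientable case, divergence at every point forces all leaves to grow exponentially.

\subsection{Irregular behavior at every point}

We say that a leaf or a covering space has \emph{exponential growth} if $\limsup r^{-1}\log|B_r(x)|>0$. This does not depend on the metric of the compact manifold.

\begin{main}\label{thm:C}
Every closed connected manifold $\Sigma$ of dimension at least three has a Riemannian metric $g$ and a smooth function $\varphi$ with the following property. In every connected covering of $\Sigma$ of exponential growth, and about every center, the ball averages of the lift of $\varphi$ diverge.
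\end{main}

This applies to the leaves of any foliated bundle over $\Sigma$. It may be compared with \cite[Theorem D(2)]{ANVY}, which needs a base with corners and treats an open set of centers.

\begin{corollary}\label{cor:iff}
Let $\Sigma$ be as in Theorem \ref{thm:C}, and let $(M,\F)$ be the suspension of a homomorphism $\rho:\pi_1(\Sigma)\to\mathrm{Diff}^\infty_+(S^1)$. The following are equivalent.
\begin{itemize}
\item[(i)] The action $\rho$ preserves no probability measure.
\item[(ii)] For some metric on $M$, some smooth function has a length average at no point.
\item[(iii)] For some metric on $M$, there is no point at which all length averages exist.
\end{itemize}
\end{corollary}

\begin{rmk}\label{rmk:dep}
Let $\Sigma$ be a closed hyperbolic $3$-manifold, and suspend the action of $\pi_1(\Sigma)$ on the sphere at infinity. All but countably many leaves are simply connected. On these, the function of Theorem \ref{thm:C} has a length average for the hyperbolic metric, since large balls equidistribute in $\Sigma$ \cite{Mar}. It has none for $g$. So existence does depend on the metric, contrary to a footnote in the arXiv version of \cite{NY}.
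\end{rmk}

In dimension three, divergence at every point occurs in Matsumoto's example. The next statement is essentially his computation. We add only an estimate that also covers the leaves which are not simply connected.

\begin{prop}\label{prop:sol}
For every $\varepsilon>0$ there are a closed $3$-manifold $M$, a codimension one foliation with dense leaves, a metric and a function $\varphi:M\to[-1,1]$, all real analytic, with $\underline\ell\varphi<-1+\varepsilon$ and $\overline\ell\varphi>1-\varepsilon$ everywhere.
\end{prop}

We have not been able to decide whether ``every metric'' and ``every point'' can hold together for one codimension one foliation. By Proposition \ref{prop:exist}(2), a transversely orientable example would have no invariant measure, so it cannot come from the method of Theorem \ref{thm:A}.

\subsection{Mechanisms}

In Theorem \ref{thm:A}, a typical leaf is modeled on a graph with vertices $[n,s]$, where $n\in\Z$ is the \emph{level}. As $n\to\pm\infty$ the leaf approaches one or the other compact leaf. Edges that change $s$ exist only in a sparse sequence of blocks of levels, placed alternately on the two sides. When a ball first reaches a block at distance $N$, it gains many new vertices, and these need a time comparable to $N$ to spread back. Meanwhile they carry almost all the volume. The estimates tolerate arbitrary multiplicative constants, which is why the metric plays no role. The holonomy is in the spirit of the examples of irregular growth due to Hector \cite{He}, Tsuchiya \cite{Ts} and Cantwell and Conlon \cite{CaCo}. What is added here is the placement of the blocks and its effect on the distribution of balls.

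Theorem \ref{thm:C} develops the idea of equidistant ends from \cite{ANVY}. Because geodesics do not branch, a smooth piece cannot have three pairwise equidistant ends \cite[Proposition 2.2]{ANVY}. We ask only that each word in the generators be followed by \emph{some} path of exactly the right length, and a suspended Smale horseshoe supplies such paths. Inflating a metric away from a system of tubes is a familiar device; see for instance \cite{SGS}.

\subsection*{Organization of the paper}
Theorem \ref{thm:A} is proved in Section \ref{s:A}, Theorem \ref{thm:B} and Corollary \ref{cor:high} in Section \ref{s:B}, and Theorem \ref{thm:C} in Section \ref{s:C}. Section \ref{s:rest} contains the remaining proofs.

\section{Proof of Theorem \ref{thm:A}}\label{s:A}

\subsection{Two diffeomorphisms of the interval}

Fix a $\mathcal C^\infty$ diffeomorphism $f$ of $\R$ which is the identity outside $(0,1)$ and satisfies $f(y)>y$ on $(0,1)$. Put
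\[
y_n=f^n(1/2),\qquad I_n=(y_n,y_{n+1}),\qquad Z=\{0,1\}\cup\{y_n:n\in\Z\}.
\]
Let $\xi^s$ be the flow of a smooth vector field which is positive on $I_0$ and zero elsewhere, and fix $y_*\in I_0$. Each point of $[0,1]\setminus Z$ can be written uniquely as
\[
[n,s]:=f^n(\xi^s(y_*)),\qquad (n,s)\in\Z\times\R .
\]
We call $n$ its \emph{level}.

Set $N_0=m_0=0$ and $q_0=2$. For $j\ge1$ make the following choices, in this order.
\begin{itemize}
\item $N_j$ is a power of $2$ with $N_j>j(N_{j-1}+m_{j-1})$ and $\log_2N_j\ge q_{j-1}^3$.
\item $m_j$ is given by one of two rules, the same for all $j$:
\[
\text{(A)}\quad 2^{m_j}=q_{j-1}^2,\qquad\qquad\text{(B)}\quad 2^{m_j}=N_j^4 .
\]
\item $\tau_j\le1/q_{j-1}$ is a negative power of $2$, so small that
\begin{equation}\label{eq:small}
\|f^n\xi^sf^{-n}-\mathrm{id}\|_{\mathcal C^{|n|}}\le2^{-|n|}\quad\text{for }0\le s\le\tau_j,\ |n|\le N_j+m_j .
\end{equation}
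\item $q_j=2^{m_j}/\tau_j$.
\end{itemize}
The $q_j$ are powers of $2$ increasing to infinity, and $m_j\le4\log_2N_j$ under either rule. Rule (A) will give Theorem \ref{thm:A}, and rule (B) will give Theorem \ref{thm:B}.

Put $\sigma_j=(-1)^j$. The \emph{$j$-th block} consists of the integers $n=\sigma_j(N_j+i)$ with $0\le i\le m_j$, and for these we set $t_n=2^{-i}\tau_j$. The blocks are disjoint, and we set $t_n=0$ outside them. On the first $j$ blocks, $t_n$ is a multiple of $1/q_j$ in $(0,1]$. Define
\[
b=\mathrm{id}+\sum_{n\in\Z}\bigl(f^n\xi^{t_n}f^{-n}-\mathrm{id}\bigr).
\]
The $n$-th term vanishes outside $I_n$, and by \eqref{eq:small} the series converges in every $\mathcal C^k$ norm. So $b$ is smooth, equals $f^n\xi^{t_n}f^{-n}$ on $I_n$, and is the identity with derivative $1$ off $\bigcup I_n$. Hence $b$ is a $\mathcal C^\infty$ diffeomorphism fixing $Z$ pointwise, and
\[
f[n,s]=[n+1,s],\qquad b[n,s]=[n,s+t_n].
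\]

We regard each orbit of $\langle f,b\rangle$ as a graph, with edges joining $v$ to $f(v)$ and to $b(v)$. The set $Z$ consists of three orbits: two fixed points and a line.

\begin{lemma}\label{lem:graph}
Let $v_0\in[0,1]\setminus Z$.
\begin{itemize}
\item[(1)] Let $C\ge1$ and let $j$ be large. The edge paths from $v_0$ that have at most $CN_j$ edges and avoid the level $\sigma_jN_j$ have at most $9C^2q_{j-1}N_j^2$ endpoints.
\item[(2)] If $v$ has level $\sigma_jN_j$ and $k\ge1$ is an integer, then at least $k^22^{m_j}$ vertices lie within distance $2k+2m_j$ of $v$.
\item[(3)] The ball of radius $r$ about $v_0$ has $O(r^3\log r)$ vertices under rule (A), and $O(r^7\log r)$ vertices under rule (B).
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $n_0$ be the level of $v_0$. For large $j$ we have $|n_0|<N_j$ and $|n_0|+CN_j<N_{j+1}$. A path as in the statement therefore meets no block of index at least $j$. Each of its edges changes $s$ by a multiple of $1/q_{j-1}$ of modulus at most $1$. This leaves at most $3CN_j$ values for the final level and $3Cq_{j-1}N_j$ values for the final $s$.

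(2) Starting at $v$, apply $b^a$ with $0\le a<k$. Next, for $i=1,\dots,m_j$, apply $f^{\sigma_j}$ followed by $b^{e_i}$, where $e_i\in\{0,1\}$. Finally apply $f^{\sigma_ja'}$ with $0\le a'<k$. The final level is $\sigma_j(N_j+m_j+a')$, and $s$ has increased by $\tau_j(a+\sum_ie_i2^{-i})$. Different choices give different endpoints.

(3) We may assume that $v_0$ has level $0$. Let $N_j\le r<N_{j+1}$. Along a path with at most $r$ edges, the first $j-1$ blocks change $s$ by one of at most $3rq_{j-1}$ amounts. The $j$-th block changes it by a multiple of $2^{-m_j}\tau_j$ of modulus at most $r\tau_j$, hence by one of at most $3r2^{m_j}$ amounts. So the ball has at most $27r^3q_{j-1}2^{m_j}$ vertices. The factor $q_{j-1}2^{m_j}$ is at most $\log_2r$ under (A), and at most $r^4\log_2r$ under (B).
\end{proof}

\subsection{The suspension and its tiles}\label{ss:tiles}

Call a compact connected manifold $P$ of dimension at least two \emph{admissible} if its interior contains disjoint, closed, connected, two-sided hypersurfaces $C_1,C_2$ whose union does not disconnect $P$. Orientable surfaces of genus at least two are admissible.

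Choose disjoint collars $C_i\times[0,1]$ in the interior of $P$, and a smooth $\beta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Put $h_1=f$ and $h_2=b$. Over the $i$-th collar, foliate $P\times\R$ by the plaques
\[
\bigl\{\bigl((z,\theta),\ (1-\beta(\theta))y+\beta(\theta)h_i(y)\bigr):(z,\theta)\in C_i\times[0,1]\bigr\},\qquad y\in\R ,
\]
and elsewhere by horizontal slices. This is a $\mathcal C^\infty$ foliation, horizontal outside $P\times(0,1)$. Let $\F_P$ be its restriction to $P\times[0,1]$. It is horizontal to infinite order along $P\times\{0,1\}$, so copies of it can be glued smoothly along these leaves.

For $y\in[0,1]$, the \emph{tile} $P_y$ is the union of the horizontal slice at height $y$ over the complement of the collars and the two plaques with parameter $y$. The leaf containing $P_y$ is the union of the tiles $P_v$, with $v$ in the orbit of $y$. Tiles have disjoint interiors, and two distinct tiles meet exactly when their indices are adjacent in the orbit graph.

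Given any metric on $P\times[0,1]$, there is an integer $K\ge1$ with the following properties.
\begin{itemize}
\item[(T1)] Every tile has leafwise diameter at most $K$ and volume in $[1/K,K]$.
\item[(T2)] If a leafwise path of length $\ell$ joins $P_v$ to $P_w$, then an edge path with at most $K(\ell+1)$ edges joins $v$ to $w$, and the tiles of all its vertices meet the given path.
\end{itemize}
Indeed, (T1) follows from compactness. For (T2), there is $\epsilon>0$ such that any leafwise path of length at most $\epsilon$ lies in one tile or in two adjacent tiles. Cut the given path into such pieces.

\subsection{Balls with small boundary}

The following observation goes back to Plante \cite{Pl}; see also \cite{GP}.

\begin{lemma}\label{lem:folner}
Suppose that $r_j\to\infty$ and $|B_{r_j+1}(x)|/|B_{r_j-1}(x)|\to1$. Then every weak accumulation point of $\mu_{x,r_j}$ is locally the product of leafwise volume with a holonomy invariant measure. If it is carried by one compact leaf, it is the normalized volume of that leaf.
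\end{lemma}

\begin{proof}
Use foliation charts whose plaques have diameter less than $1$. A plaque that meets $B_{r_j}(x)$ without being contained in it lies in $B_{r_j+1}(x)\setminus B_{r_j-1}(x)$. So in each chart, up to an error whose mass tends to zero, $\mu_{x,r_j}$ is the integral of the volume measures of whole plaques against a transverse measure. The limit has the same form. Comparing overlapping charts shows that the transverse measures are holonomy invariant. On a connected compact leaf, the density is then constant.
\end{proof}

\subsection{Non-existence of length averages}

\begin{prop}\label{prop:key}
Let $P$ be closed and admissible, use rule (A), and give $P\times[0,1]$ any metric. If $x\in P_{v_0}$ with $v_0\notin Z$, then the normalized volumes of $P\times\{0\}$ and $P\times\{1\}$ are accumulation points of $\mu_{x,r}$ as $r\to\infty$.
\end{prop}

\begin{proof}
All statements below are for large $j$. Let $D_j$ be the union of the tiles of level $\sigma_jN_j$ in the leaf of $x$, and let $R_j$ be the leafwise distance from $x$ to $D_j$. By (T1), $R_j\le2KN_j$. Consider radii in the window
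\[
W_j=\Bigl[R_j+\frac{N_j}{8K},\ R_j+\frac{N_j}{4K}\Bigr].
\]

We first bound the volume from below. Let $P_v\subset D_j$ be a tile at distance $R_j$ from $x$, and put $k=\lfloor N_j/(20K^2)\rfloor$. Since $m_j=O(\log N_j)$, we have $K(2k+2m_j+1)\le N_j/(8K)$. So for $r\in W_j$, the ball $B_r(x)$ contains all the tiles provided by Lemma \ref{lem:graph}(2). Thus, for some $c>0$ independent of $j$,
\begin{equation}\label{eq:lower}
|B_r(x)|\ge K^{-1}k^22^{m_j}\ge c\,q_{j-1}^2N_j^2\qquad(r\in W_j).
\end{equation}

Next let $r\in W_j$, and let $z\in B_r(x)$ lie in a tile whose level $n$ satisfies $\sigma_jn\le N_j/2$. A shortest path from $x$ to $z$ misses $D_j$. Otherwise its part from $D_j$ to $z$ would have length at most $N_j/(4K)$, and (T2) would give $N_j/2\le N_j/4+K$. By (T2) again, the tile of $z$ is reached from $v_0$ by an edge path that has at most $3K^2N_j$ edges and avoids the level $\sigma_jN_j$. By Lemma \ref{lem:graph}(1), such points $z$ fill a volume $O(q_{j-1}N_j^2)$. With \eqref{eq:lower}, this shows that, uniformly for $r\in W_j$, the tiles with $\sigma_jn>N_j/2$ have $\mu_{x,r}$-measure $1-O(1/q_{j-1})$. These tiles approach $P\times\{1\}$ uniformly as $j\to\infty$ through even values, and $P\times\{0\}$ through odd values.

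Finally, $W_j$ contains at least $N_j/(20K)$ intervals $[r-1,r+1]$ with disjoint interiors. By Lemma \ref{lem:graph}(3), (T1) and (T2), we have $1\le|B_r(x)|\le N_j^4$ on $W_j$. So one of these intervals, with midpoint $r_j$, satisfies
\[
\frac{|B_{r_j+1}(x)|}{|B_{r_j-1}(x)|}\le N_j^{80K/N_j}\longrightarrow1 .
\]
By Lemma \ref{lem:folner}, $\mu_{x,r_j}$ converges to the normalized volume of $P\times\{1\}$ along even $j$, and to that of $P\times\{0\}$ along odd $j$.
\end{proof}

\subsection{Completion of the proof}\label{ss:endA}

Let $P$ be the closed orientable surface of genus two, and let $M=P\times\R/2\Z$. Put one copy of $\F_P$, with rule (A), on $P\times[0,1]$ and another on $P\times[1,2]$. Let $L_i=P\times\{i\}$ for $i=0,1$. Let $E$ be the union of the leaves that correspond to $Z$ in the two copies. It is closed because $Z$ is closed, and it consists of $L_0$, $L_1$ and one further leaf in each copy.

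Any metric on $M$ restricts to a metric on each copy. Item (1) follows from Lemma \ref{lem:graph}(3), (T1) and (T2), the orbits in $Z$ having at most linear growth. Item (2) is Proposition \ref{prop:key}. \qed

\section{Proof of Theorem \ref{thm:B} and Corollary \ref{cor:high}}\label{s:B}

Here we cannot rely on a compact leaf of higher genus. We use a page of an open book instead, and the averages oscillate between the compact parts of a leaf and its cylindrical ends.

\subsection{Construction of the foliation}

By \cite{My}, $M$ has an open book decomposition with connected binding. Taking connected sums with the trefoil open book of $S^3$, we may assume that the page $P$ has genus at least two. Thus $M$ is the union of a solid torus, a collar $\partial P\times\R/\Z\times[0,1]$, and the mapping torus $W$ of a diffeomorphism of $P$ which is the identity near $\partial P$.

Foliate $W$, a quotient of $P\times[0,1]$, by $\F_P$ with rule (B). Near $\partial W$ this is the foliation by pages, and we extend it in the usual way \cite{La}. On the collar, with coordinates $(\theta,y,u)$ and $\partial W=\{u=0\}$, take the foliation tangent to the commuting vector fields
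\[
\partial_\theta\quad\text{and}\quad\alpha(u)\partial_u+(1-\alpha(u))\partial_y .
\]
Here $\alpha:[0,1]\to[0,1]$ is smooth, equals $1$ near $0$, is positive on $[0,1)$ and vanishes to infinite order at $1$. Fill the solid torus with a Reeb component whose boundary holonomy is infinitely tangent to the identity. The resulting foliation of $M$ is $\mathcal C^\infty$.

Let $E$ be the union of the Reeb component, the leaf containing $P\times\{0\}$, and the leaf corresponding to the orbit $\{y_n\}$. It is closed. Let $\varphi:M\to[0,1]$ be smooth, equal to $1$ on $W$, and zero outside $W\cup\{u\le1/2\}$.

Fix a metric on $M$. A leaf outside the Reeb component is a union of sets $\widehat P_v=P_v\cup A_v$, where $A_v$ is a half-cylinder in the collar attached along $\partial P\times\{v\}$. The two vector fields above are independent on the compact collar. So their flows give uniformly bi-Lipschitz parametrizations of the $A_v$ by $S^1\times[0,\infty)$. Let $d$ be the leafwise distance. We may choose $K$ so that (T1) holds for the $P_v$, (T2) holds for the $\widehat P_v$, and
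\begin{itemize}
\item[(T3)] $s/K\le|\{z\in A_v:d(z,P_v)\le s\}|\le Ks$ for all $s>0$, and $\int_{\widehat P_v}\varphi\le K$.
\end{itemize}
With Lemma \ref{lem:graph}(3), these show that all leaves have polynomial growth.

\subsection{Non-existence of length averages}

Let $x\notin E$, say $x\in\widehat P_{v_0}$ with $v_0\notin Z$. For $v$ in the orbit of $v_0$ put $d_v=d(x,P_v)$, and let
\[
T(r)=\#\{v:d_v\le r\},\qquad V(r)=|B_r(x)|,\qquad I(r)=\int_{B_r(x)}\varphi .
\]
A path can enter $A_v$ only through $P_v$, and $\sum_{d_v\le r}(r-d_v)=\int_0^rT$. Hence (T1) and (T3) give, for $r\ge d_{v_0}$ and $s>0$,
\begin{gather}
K^{-1}T(r-K)\le I(r)\le KT(r),\label{eq:I}\\
\frac sK\,T(r-K-s)\le V(r)\le KT(r)+K\int_0^rT+2Kd_{v_0}.\label{eq:V}
\end{gather}

Since $T$ has polynomial growth, for each $s$ there are arbitrarily large $r$ with $T(r)\le2T(r-K-s)$. For these $r$ we have $I(r)/V(r)\le2K^2/s$. Therefore $\underline\ell\varphi(x)=0$.

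For the upper limit, let $j$ be large, and let $R_j$ be the least value of $d_v$ over the vertices of level $\sigma_jN_j$. Then $R_j\to\infty$ and $R_j\le2KN_j$. Put $\ell_j=9K\log_2N_j$, which is at least $K(2m_j+3)$. By Lemma \ref{lem:graph}(1), and by Lemma \ref{lem:graph}(2) with $k=1$,
\[
T(r)=O(N_j^2\log N_j)\quad\text{for }r<R_j,\qquad\qquad T(R_j+\ell_j)\ge N_j^4 .
\]
Let $\kappa=1/(18K)$, so that $2^{-\kappa\ell_j}=N_j^{-1/2}$. Choose $r_j$ maximizing $2^{-\kappa(r-R_j)}T(r)$ over $[R_j,R_j+\ell_j]$. Then $T(r_j)\ge N_j^{7/2}$, and $T(r)\le2^{-\kappa(r_j-r)}T(r_j)$ on $[R_j,r_j]$. Consequently,
\[
\int_0^{r_j}T\le O(N_j^3\log N_j)+\frac{T(r_j)}{\kappa\ln2}\le\frac2\kappa\,T(r_j).
\]
By (T2), each vertex with $d_v\le r_j+K$ is within $K(K+1)$ edges of a vertex with $d_v\le r_j$. The graph has degree at most four, so $T(r_j+K)\le5^{K(K+1)}T(r_j)$. Now \eqref{eq:V} gives $V(r_j+K)\le K'T(r_j)$, with $K'$ depending only on $K$. On the other hand, \eqref{eq:I} gives $I(r_j+K)\ge T(r_j)/K$. Hence $\overline\ell\varphi(x)\ge1/(KK')$, which proves Theorem \ref{thm:B}. \qed

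\subsection{Proof of Corollary \ref{cor:high}}

(1) Let $P$ be the product of the genus two surface with $\mathbb T^{d-l-2}$. It is admissible. Foliate each slice of $(P\times\R/2\Z)\times\mathbb T^{l-1}$ as in Section \ref{ss:endA}, and put $\varphi=\sin^2(\pi y/2)$, where $y\in\R/2\Z$. Any metric restricts to a metric on each slice, so Proposition \ref{prop:key} applies.

(2) Let $d=\dim M$. Since $\chi(M)=0$, there is a codimension one $\mathcal C^\infty$ foliation of $M$ \cite{Th}. Take a closed transversal, run along it twice, and perturb the result to an embedded transversal. This has a neighborhood $S^1\times D^{d-1}$ foliated by the discs $\{\theta\}\times D^{d-1}$. Let $G$ be the boundary of a regular neighborhood of a figure eight in the interior of $D^{d-1}$. Then $G$ is the connected sum of two copies of $S^1\times S^{d-3}$, so $P=S^1\times G$ is admissible.

On a neighborhood $P\times[-1,2]$ of $P$, with last coordinate $y$, the foliation is given by $d\theta=0$. Replace $d\theta$ by the integrable form $\alpha(y)d\theta+(1-\alpha(y))dy$, where $\alpha$ is smooth, equals $1$ near $-1$ and $2$, and vanishes on $[0,1]$. The new foliation is horizontal on $P\times[0,1]$. Replace it there by $\F_P$ with rule (A). Apply Proposition \ref{prop:key} to any smooth $\varphi:M\to[0,1]$ equal to $0$ on $P\times\{0\}$ and to $1$ on $P\times\{1\}$. \qed

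\section{Proof of Theorem \ref{thm:C}}\label{s:C}

\subsection{A suspended horseshoe}

Let $p=\dim\Sigma\ge3$, and let $\gamma_1,\dots,\gamma_k$ be a list of generators of $\pi_1(\Sigma)$ closed under inversion. Put $Q=[-1,1]^{p-1}$ and $\Omega=(-2,2)^{p-1}$. Choose disjoint compact intervals $J_1,\dots,J_k\subset(-1,1)$ of positive length, and let $Q_i=\{w\in Q:w_1\in J_i\}$.

Let $F_i$ be an affine map of $\R^{p-1}$ that acts on each coordinate separately. It stretches $J_i$ onto $[-1,1]$ in the first coordinate, shrinks $[-1,1]$ onto $J_i$ in the second, and fixes the others. Thus $F_i(Q_i)=\{w\in Q:w_2\in J_i\}$. Looking at the first coordinate, we obtain the Markov property:
\begin{itemize}
\item[(M)] For every word $i_1\dots i_n$ there is $w\in Q_{i_1}$ with $F_{i_l}\circ\dots\circ F_{i_1}(w)\in Q_{i_{l+1}}$ for $1\le l<n$.
\end{itemize}
Choose open boxes $U_i\supset Q_i$ and $c\in(0,1/2)$ such that the $U_i$ lie in $\Omega$ at mutual distance at least $c$, and the same holds for the $F_i(U_i)$.

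Identify $\Omega\times(-\frac14,\frac14)$ with a relatively compact box in a chart of $\Sigma$. We call it the \emph{slab} and denote its center by $o$. Choose smooth \emph{tubes} $\Theta_i:U_i\times[0,1]\to\Sigma$ with the following properties.
\begin{itemize}
\item $\Theta_i(w,t)=(w,t)$ for $t<\frac14$, and $\Theta_i(w,t)=(F_i(w),t-1)$ for $t>\frac34$.
\item On $0<t<1$ the $\Theta_i$ are embeddings with disjoint images, and the parts $\frac14\le t\le\frac34$ miss the slab.
\item The $i$-th tube, closed up through the slab, represents $\gamma_i$.
\end{itemize}
To obtain them, take disjoint embedded arcs in the required classes, which is possible because $p\ge3$. Thicken the arcs and adjust the ends by isotopies. The only obstruction is orientation, and we remove it by choosing the sign of $F_i$ in the first coordinate.

The slab and the tubes form an open set $O$, on which the form $dt$ and the field $\partial_t$ are well defined. It contains the compact set
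\[
H=(Q\times\{0\})\cup\bigcup_i\Theta_i(Q_i\times[0,1]).
\]

\subsection{The metric}

Fix a metric $g_1$ on $\Sigma$ which is Euclidean on the slab. For $0<\delta<1$ define a metric on $O$ by
\[
g_\delta(X,X)=dt(X)^2+\delta^2\,|X-dt(X)\partial_t|_{g_1}^2 .
\]
Put $\theta=c\delta/2$. Let $O_\theta\subset O$ be the union of the \emph{thin slab} $\Omega\times(-\theta,\theta)$ and the tubes. Choose $\eta>0$ such that the closed $\eta$-neighborhood $H'$ of $H$, for $g_1$, lies in $O_\theta$. Let $\Lambda$ be large, with $\delta/\Lambda<\eta/2$, and let $H''$ be the closed $\delta/\Lambda$-neighborhood of $H$ for $g_1$. Set
\[
g=\chi_0\,g_\delta+\chi_1\Lambda^2g_1 .
\]
Here $\chi_0,\chi_1:\Sigma\to[0,1]$ are smooth. The function $\chi_0$ is independent of $\Lambda$, is supported in $O$, and equals $1$ on $H'$. The function $\chi_1$ vanishes on $H$ and equals $1$ outside $H''$. For large $\Lambda$, $g$ is a smooth Riemannian metric satisfying
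\begin{equation}\label{eq:g}
g=g_\delta\text{ on }H,\quad g\ge g_\delta\text{ on }H',\quad g\ge\Lambda^2g_1\text{ off }H'',\quad g\le4\Lambda^2g_1\text{ on }\Sigma .
\end{equation}

\subsection{Distances in a covering}

Let $L\to\Sigma$ be a connected covering. Tildes denote preimages in $L$, and $d$, $d_1$ are the distances on $L$ for $g$, $g_1$. Let $\Gamma$ be the graph with one vertex $v$ for each lift $o_v$ of $o$, and one directed edge of length $1$ for each lifted tube. Let $d_\Gamma$ be its path metric, ignoring directions. Write $Q^v$ for the lift of $Q\times\{0\}$ through $o_v$.

\begin{lemma}\label{lem:arith}
There are $C_0$ and $n_0$, independent of $\delta$, such that the following holds once $\Lambda$ is large enough in terms of $\delta$. For every $L$ and every $x\in L$, all the numbers $d(x,o_w)$ lie within $C_0\delta$ of a union of at most $n_0$ cosets of $\Z$ in $\R$.
\end{lemma}

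\begin{proof}
We write $C$ for constants independent of $\delta$, $\Lambda$, $L$ and $x$. By compactness of $\Sigma$, every point of $L$ is within $d_1$-distance $C$ of some $o_v$. Also $d_\Gamma(v,w)\le C(d_1(o_v,o_w)+1)$, and the number of points $o_v$ in a $d_1$-ball is bounded in terms of its radius.

\emph{Step 1: upper bounds.} The list of generators is closed under inversion, so some shortest path from $v$ to $w$ in $\Gamma$ follows the directions of the edges. By (M), it is followed by an orbit of $\partial_t$ in $\widetilde H$ from $Q^v$ to $Q^w$. This orbit has length $d_\Gamma(v,w)$, and each $Q^v$ has diameter at most $C\delta$. Hence
\begin{equation}\label{eq:up}
d(o_v,o_w)\le d_\Gamma(v,w)+C\delta .
\end{equation}
By \eqref{eq:g}, each point of $\widetilde H''$ is within $d$-distance $2\delta$ of $\widetilde H$. It is therefore within distance $C$ of some $o_v$ for both $d$ and $d_1$. So \eqref{eq:up} yields
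\begin{equation}\label{eq:qi}
d(z,z')\le C(d_1(z,z')+1)\qquad(z,z'\in\widetilde H'').
\end{equation}

\emph{Step 2: a $g$-shortest path between points of $\widetilde H''$ stays in $\widetilde H'$.} Otherwise it has a subarc with endpoints in $\widetilde H''$, interior outside $\widetilde H''$, and $g_1$-length $\ell\ge\eta$. The $g$-length of this subarc is at least $\Lambda\ell$ by \eqref{eq:g}, and at most $C(\ell+1)$ by \eqref{eq:qi}. This is impossible for $\Lambda>C(1+1/\eta)$.

\emph{Step 3: lower bounds.} We define a map $\pi:\widetilde O_\theta\to\Gamma$. On a lifted tube, $\pi$ takes values in the corresponding edge, with coordinate $t$. The closure of the thin slab over a vertex $v$ contains the sets $U_i\times\{\theta\}$ and $F_i(U_i)\times\{-\theta\}$, one for each half-edge at $v$. They are at mutual $g_\delta$-distance at least $2\theta=c\delta$. A point of the thin slab at distance $a<\theta$ from one of these sets is sent to the point of that half-edge at distance $\theta-a$ from $v$. All other points of the thin slab are sent to $v$.

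The two definitions agree where both apply. The map $\pi$ does not increase $g_\delta$-lengths of paths, and $\pi(Q^v)=\{v\}$. By Step 2 and \eqref{eq:g},
\[
d(z,o_w)\ge d_\Gamma(\pi(z),w)\qquad(z\in\widetilde H).
\]
A shortest path in $\Gamma$ from $\pi(z)$ to $w$ runs along an edge for some length $a\in[0,1)$ to a first vertex $v$. Following the orbit of $\pm\partial_t$ from $z$ to $Q^v$ gives $d(z,o_v)\le a+C\delta$. So for each $z\in\widetilde H$ and each $w$ there is a vertex $v$ with
\begin{equation}\label{eq:low}
d_1(z,o_v)\le C,\qquad d(z,o_w)\ge d(z,o_v)+d_\Gamma(v,w)-C\delta .
\end{equation}

\emph{Step 4: an arbitrary center.} Let $z$ be the first point of $\widetilde H''$ on a $g$-shortest path from $x$ to $o_w$. Choose $v_0$ with $d_1(x,o_{v_0})\le C$. By \eqref{eq:g} and \eqref{eq:qi},
\[
\Lambda\,d_1(x,z)\le d(x,z)\le d(x,o_{v_0})+d(o_{v_0},z)\le C\Lambda+C(d_1(x,z)+1).
\]
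For large $\Lambda$ this gives $d_1(x,z)\le C$. Apply \eqref{eq:low} to a point of $\widetilde H$ at $d_1$-distance at most $\delta/\Lambda$ from $z$, and use $d(x,o_w)=d(x,z)+d(z,o_w)$. We get a vertex $v$ with $d_1(x,o_v)\le C$ and
\[
d(x,o_w)\ge d(x,o_v)+d_\Gamma(v,w)-C\delta .
\]
The opposite inequality, with $+C\delta$, follows from \eqref{eq:up}. So $d(x,o_w)$ is within $C\delta$ of $d(x,o_v)+\Z$. The condition $d_1(x,o_v)\le C$ leaves at most $n_0$ vertices $v$, for a constant $n_0$.
\end{proof}

\subsection{Completion of the proof}

Fix $\delta$ with $n_0(2C_0+4)\delta<1$, and then fix $\Lambda$ as in Lemma \ref{lem:arith}. Let $\varphi\ge0$ be a non-zero smooth function on $\Sigma$, supported in an embedded $g$-ball about $o$ of radius less than $\delta$. Given $L$ and $x\in L$, put $V(r)=|B_r(x)|$, and let $I(r)$ be the integral of the lift of $\varphi$ over $B_r(x)$.

By Lemma \ref{lem:arith}, there is $r_0$ such that every $r_n=r_0+n$, $n\in\mathbb N$, is at distance more than $2\delta$ from every $d(x,o_w)$. Therefore
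\begin{equation}\label{eq:gap}
I(r_n+\delta)=I(r_n-\delta).
\end{equation}

For each $D>0$ there is $C_D$ such that
\begin{equation}\label{eq:ann}
V(r+D)-V(r)\le C_D\bigl(V(r+\delta)-V(r-\delta)\bigr)\qquad(r>\delta).
\end{equation}
To see this, take a maximal $2\delta$-separated subset of the sphere of radius $r$ about $x$. The open $\delta$-balls about its points are disjoint and lie in $B_{r+\delta}(x)\setminus B_{r-\delta}(x)$. The balls of radius $D+2\delta$ about them cover $B_{r+D}(x)\setminus B_r(x)$. Since $L$ covers a compact manifold, balls of these two radii have comparable volumes.

Suppose now that $I(r)/V(r)$ converges. Every point of $L$ is within bounded distance of some $o_w$, so $I(r)\ge c'V(r-D)$ for some $c',D>0$. By \eqref{eq:ann}, the ratio $V(r)/V(r-D)$ is bounded for large $r$. So the limit is positive, and \eqref{eq:gap} forces $V(r_n+\delta)/V(r_n-\delta)\to1$. By \eqref{eq:ann} with $D=1$, we get $V(r_{n+1})/V(r_n)\to1$. Hence $L$ does not have exponential growth. \qed

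\section{Proof of Propositions \ref{prop:exist} and \ref{prop:sol} and Corollary \ref{cor:iff}}\label{s:rest}

\subsection{Proof of Proposition \ref{prop:exist}}

Length averages trivially exist on a compact leaf. Now suppose that a leaf is quasi-isometric to a half-line or to some $\Z^k$. Since it has bounded geometry, its volume is doubling. On a complete Riemannian manifold with doubling volume, $|B_{r+1}(x)|/|B_r(x)|\to1$ \cite{Te}. If moreover the closure of the leaf carries only one holonomy invariant measure up to scale, then $\mu_{x,r}$ converges by Lemma \ref{lem:folner}.

The interior leaves of a Reeb component are quasi-isometric to a half-line. The contracting holonomy of the boundary torus forces every invariant measure of the component onto that torus. This proves (1).

For (2), we may assume that there is no compact leaf. We use the following consequence of Sacksteder's theorems \cite{Sa}; see \cite{Pl} and \cite[Chapters 8 and 9]{CC}. A transversely orientable $\mathcal C^2$ codimension one foliation of a closed connected manifold, with an invariant measure and no compact leaf, is topologically conjugate to a foliation with dense leaves defined by a closed $1$-form. Its holonomy pseudo-group is then equivalent to that of a finitely generated dense group of rotations of the circle. So the invariant measure is unique up to scale, and every leaf is quasi-isometric to some $\Z^k$. The first paragraph applies. \qed

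\subsection{Proof of Corollary \ref{cor:iff}}

Assume (i). A leaf without exponential growth would give an invariant probability measure for $\rho$ \cite{Pl}, so all leaves have exponential growth. Lift the metric of Theorem \ref{thm:C} to $T\F$ and extend it to a metric on $M$. Each leaf is then a Riemannian covering of $\Sigma$, and the lift of $\varphi$ satisfies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{prop:exist}(2). \qed

\subsection{Proof of Proposition \ref{prop:sol}}

Take $A\in SL_2(\Z)$ with eigenvalues $e^{\pm T}$, where $T>1$ is large. Let $(\xi,\eta)$ be eigencoordinates on $\R^2$. Let $M$ be the quotient of $\R^2\times\R$ by the lattice $\Z^2$ and the map $(\xi,\eta,t)\mapsto(e^T\xi,e^{-T}\eta,t+T)$. The metric $e^{-2t}d\xi^2+e^{2t}d\eta^2+dt^2$, the foliation $d\eta=0$ and the function $\varphi=\cos(2\pi t/T)$ descend to $M$. The leaves are dense because the eigenlines have irrational slope.

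With $Y=e^t$, each plane $\eta=\mathrm{const}$ is the hyperbolic upper half-plane. No non-zero lattice translation preserves it. So its stabilizer is trivial or is generated by a dilation of ratio at least $e^T>2$ about a boundary point $\xi_0$. Given $x\in M$, normalize by an affine isometry so that $x$ lifts to $(\xi,Y)=(0,1)$ and $\xi_0\le0$. Now $t=t(x)+\log Y$.

The ball $B_r(x)$ is the image of the hyperbolic disc $\Delta_r$ of radius $r$ about $(0,1)$. For $r\ge4$, the rectangle $[1,2]\times[e^{3-r},1]$ lies in $\Delta_r$ and embeds in the leaf. Thus $|B_r(x)|\ge e^{r-4}$. On $\Delta_r$ we have $Y\ge e^{-r}$ and $\xi^2\le2e^rY$. So the part of $\Delta_r$ with $Y\ge e^{a-r}$ has area at most
\[
\int_{e^{a-r}}^\infty2\sqrt{2e^rY}\,\frac{dY}{Y^2}\le6e^{r-a/2}.
\]
Outside a set of $\mu_{x,r}$-measure at most $6e^{4-a/2}$, every point of $B_r(x)$ therefore has a lift with $0\le t-t(x)+r\le a$. Taking $a=\sqrt T$, we obtain
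\[
\Bigl|\mu_{x,r}(\varphi)-\cos\frac{2\pi(t(x)-r)}T\Bigr|\le\frac{2\pi}{\sqrt T}+12e^{4-\sqrt T/2}\qquad(x\in M,\ r\ge4).
\]
The right side is less than $\varepsilon$ for large $T$. \qed

\end{document}
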